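\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Grass}{Grass}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Ql}{\overline{\mathbb Q}_l}
\newcommand{\Fq}{{\mathbb F}_q}
\newcommand{\BD}{{\mathbb D}}
\newcommand{\BO}{{\mathbb O}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\sk}{{\mathsf k}}
\newcommand{\bO}{{\mathbf O}}
\newcommand{\bF}{{\mathbf F}}
\newcommand{\bV}{{\mathbf V}}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\Gr}{{\mathbf{Gr}}}
\newcommand{\GO}{{\mathbf G}_{\mathbf O}}
\newcommand{\GF}{{\mathbf G}_{\mathbf F}}
\newcommand{\CF}{{\mathcal F}}
\newcommand{\CG}{{\mathcal G}}
\newcommand{\CH}{{\mathcal H}}
\newcommand{\CM}{{\mathcal M}}
\newcommand{\CY}{{\mathcal Y}}
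\newcommand{\gS}{{\mathfrak S}}
\newcommand{\utH}{\tilde{\underline H}{}}
\newcommand{\tX}{\tilde{\mathfrak X}_{n,m}}
\newcommand{\tbox}{\mathbin{\tilde\boxtimes}}
\newcommand{\sh}[1]{\langle #1\rangle}
\newcommand{\ol}{\overline}

\begin{document}

\title{Smallness of mirabolic convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Finkelberg, Ginzburg and Travkin
that $IC_\lambda*IC_{(0,0)}*IC_\mu\simeq IC_{(\lambda,\mu)}$ on the
mirabolic affine Grassmannian. It rests on the degree bound for Hall
polynomials, and on the fact that two distinct subspaces of equal
dimension meet in a smaller dimension. The same argument gives their
formulas for the Frobenius traces of mirabolic character sheaves.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
The purpose of this note is to simplify the proofs of the two theorems
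of~\cite{FGT}. The irreducible spherical perverse sheaves $IC_\lambda$ on
the affine Grassmannian of $\GL_N$ are indexed by dominant coweights.
Their mirabolic counterparts $IC_{(\lambda,\mu)}$ live on the space of
pairs (a lattice, a vector), and are indexed by pairs of dominant
coweights. Theorem~1 of~\cite{FGT} says that $IC_{(\lambda,\mu)}$ is the
convolution $IC_\lambda*IC_{(0,0)}*IC_\mu$; the category of these sheaves
was later described in~\cite{BFGT}. Theorem~2 of~\cite{FGT} expresses the
Frobenius traces of the unipotent mirabolic character sheaves through the
stalks of $IC_{(\lambda,\mu)}$. These are Theorems~\ref{conv}
and~\ref{trace} below.

The proof in~\cite{FGT} replaces $IC_\lambda$ and $IC_\mu$ by convolution
powers of a minuscule sheaf. The decomposition theorem and the Satake
equivalence reduce the problem to exponents divisible by $N$. A
Mirkovi\'c--Vybornov slice then carries it to the enhanced nilpotent cone
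of another group, where it is settled by the Springer theory of that cone
from~\cite{FG} and by Schur--Weyl duality.

None of these steps is needed. Let $S$ be a family of $r$-dimensional
subspaces $W$ over a base $X$, semismall in the sense that
$\dim S\times_XS\leq\dim S$. Marking a vector $v\in W$ adds $r$ to the
dimension of $S$. Away from the diagonal it adds at most $r-1$ to the
dimension of the fibre square, because $v$ must lie in $W\cap W'$. So
\emph{marking a vector makes a semismall map small and generically
injective}, and the direct image of an irreducible sheaf is irreducible.
This is Lemma~\ref{key}. We apply it to lattices in section~\ref{grass},
and to the invariant subspaces of a matrix in section~\ref{frob}. In both
cases the required semismallness is Hall's estimate~(\ref{hall}).
Theorem~\ref{trace} uses in addition two classical formulas involving the
Kostka--Foulkes polynomials. From the mirabolic literature we take only
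the definitions and the labelling of orbits.

The closest earlier results concern the finite dimensional situation.
Semismallness of the resolutions of enhanced nilpotent orbit closures is
proved in~\cite[Theorem~4.5]{AH}; see also~\cite[5.4]{FG}. The analogue of
Theorem~\ref{conv} for the enhanced nilpotent cone
is~\cite[Proposition~4.6]{AH}, and the sum~(\ref{sum}) appears
in~\cite[section~5]{AH}. Liu and Shoji~\cite{LS}, building on~\cite{AH},
gave another proof of the consequences for the Hall bimodule. For the
induction of character sheaves, smallness is stated in~\cite[5.3]{FGT},
with a reference to the method of~\cite{L3}. The contribution of this note
is the observation that smallness follows formally from semismallness
\emph{without} the vector, and so can be proved directly on the affine
Grassmannian. We do not discuss the classification conjecture
of~\cite{FGT}, which was proved in~\cite{SS}.

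\subsection{Acknowledgments}
Estimating fibres through the fibre square is an idea of Steinberg and
Lusztig, see~\cite[section~1]{L3}. No novelty is claimed for the
non-strict form $\dim W\cap W'\leq r$ of our count, which yields
semismallness statements like those of~\cite{AH,FG}. The factorization
used in~\ref{unip} is standard; in the present setting it can be found
in~\cite[1.5--1.6]{Sh}.

\section{Subspaces with a marked vector}

\subsection{Notations}
\label{not}
The base field is $\sk=\Fq$, and sheaves are complexes of Weil
$\Ql$-sheaves. Dimension and irreducibility are understood over
$\ol\sk$, and $\dim\emptyset=-\infty$. We write $\BD$ for Verdier duality,
and $\tr(K,x)$ for the alternating trace of Frobenius in the stalk of $K$
at a rational point $x$.

We put $K\sh d=K[d](\frac d2)$. We fix $\sqrt q$, and choose the half twist
so that $\sh1$ divides the traces by $\sqrt q$. In the Grothendieck groups
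of~\cite{FGT} the operation $\sh1$ is multiplication by $(-\bv)^{-1}$.
Accordingly, for a Laurent polynomial $\Pi$ in $\bv$, the symbol
$\Pi(\sqrt q)$ means its value at $-\bv=\sqrt q$.

For an irreducible variety $Y$, let $IC(Y)$ be the intermediate extension
of $\Ql\sh{\dim Y}$ from the smooth locus. Recall~\cite[1.4.24]{BBD} that a
complex $\CM$, perverse on an open set $U$, is the intermediate extension
of $\CM|_U$ iff both $\CM$ and $\BD\CM$ satisfy
\begin{equation}
\label{supp}
\dim\{z\notin U:\ \CH^i(\CM)_z\ne0\}<-i\qquad\text{for all }i.
\end{equation}

\subsection{Hall's estimate}
We set $|\nu|=\sum\nu_i$ and $n(\nu)=\sum(i-1)\nu_i$. Given a finite
$\sk[[t]]$-module of type $\nu$, let $A^\nu_{\alpha\beta}$ be the variety of
its submodules of type $\alpha$ with quotient of type $\beta$. The number
of points of this variety over any finite extension of $\sk$ is given by
the Hall polynomial, whose degree is at most $n(\nu)-n(\alpha)-n(\beta)$,
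see~\cite[II.4]{Mac}. Hence
\begin{equation}
\label{hall}
\dim A^\nu_{\alpha\beta}\leq n(\nu)-n(\alpha)-n(\beta).
\end{equation}
This is the case $\GL_N$ of the semismallness of ordinary
convolution~\cite[Lemma~4.4]{MV}.

\subsection{From semismall to small}
\label{setup}
Let $X$ be a variety, $E$ a finite dimensional vector space, and
$Y\subset X\times\Grass(r,E)$ an irreducible closed subvariety. For a
locally closed $S\subset Y$ we put
$$\tilde S=\{(x,W,v):\ (x,W)\in S,\ v\in W\}.$$
Forgetting $v$, resp.\ $W$, we get the maps
$$Y\stackrel{p}{\longleftarrow}\tilde Y
\stackrel{\pi}{\longrightarrow}X\times E.$$
Here $p$ is a vector bundle of rank $r$, and $\pi$ is proper.

\begin{lem}
\label{key}
Let $K$ be an irreducible perverse sheaf with support $Y$. Assume that $Y$
is a finite disjoint union of nonempty locally closed subsets $S$ such that

a) the stalks of each $\CH^j(K)$ and each $\CH^j(\BD K)$ have constant
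dimension along each $S$;

b) $\dim S\times_XS\leq\dim S$ for each $S$.

\noindent
Then $\pi$ is bijective over a dense open subset of $\pi(\tilde Y)$, and
$\pi_*p^*K\sh r$ is an irreducible perverse sheaf with support
$\pi(\tilde Y)$. If $K=IC(Y)$, then
$\pi_*p^*K\sh r\simeq IC(\pi(\tilde Y))$.
\end{lem}

\begin{proof}
Consider the off-diagonal part of the fibre square of $\tilde S$:
$$Z_S=\{(x,W,W',v):\ (x,W),(x,W')\in S,\ W\ne W',\ v\in W\cap W'\}.$$
Since $\dim W\cap W'\leq r-1$, condition b) gives
\begin{equation}
\label{main}
\dim Z_S\leq\dim S\times_XS+r-1<\dim\tilde S.
\end{equation}
The rest of the proof is the usual argument for small maps.

Put $e=\dim\tilde Y$, $\tilde K=p^*K\sh r$ and $\CM=\pi_*\tilde K$. The
sheaf $\tilde K$ is irreducible perverse with support $\tilde Y$. Exactly
one piece $S_0$ is dense in $Y$, and it is open. Let $R\subset\tilde Y$ be
the union of $\tilde Y\setminus\tilde S_0$ and the image of $Z_{S_0}$ under
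the map forgetting $W'$. Then $\dim R<e$ by~(\ref{main}), and $\pi$ is
injective outside $R$. Therefore $\dim\pi(\tilde Y)=e$, and $\pi$ is
bijective over the dense open subset
$U=\pi(\tilde Y)\setminus\ol{\pi(R)}$. Being proper, $\pi$ is a universal
homeomorphism over $U$. After shrinking $U$, it is smooth and defined over
$\sk$, and $\CM|_U$ is an irreducible local system placed in degree $-e$.
If $K=IC(Y)$, then $\CM|_U=\Ql\sh e$. It remains to check~(\ref{supp}).

For $d\geq0$ let $T_{S,d}$ be the constructible set of $z\notin U$ such
that $\dim(\pi^{-1}(z)\cap\tilde S)=d$. We claim that
\begin{equation}
\label{one}
\dim T_{S,d}+2d\leq\dim\tilde S,\qquad\text{strictly if }S=S_0.
\end{equation}
If $d>0$, the fibres of $Z_S$ over $T_{S,d}$ have dimension $2d$,
and~(\ref{main}) applies. If $d=0$, then $T_{S,0}$ lies in
$\pi(\tilde S)\setminus U$, whose dimension is at most $\dim\tilde S$ and
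less than $e=\dim\tilde S_0$.

Next, if $\CH^j(\tilde K)$ is nonzero at a point of $\tilde S$, then by a)
it is nonzero all along $\tilde S$. As $\tilde K$ is an intermediate
extension from $\tilde S_0$, in this case
\begin{equation}
\label{two}
\dim\tilde S\leq-j,\qquad\text{strictly if }S\ne S_0.
\end{equation}

Now let $z\notin U$ and $\CH^i(\CM)_z\ne0$. By proper base change,
$H^{i-j}(\pi^{-1}(z),\CH^j(\tilde K))\ne0$ for some $j$. A sheaf has no
cohomology in degrees above twice the dimension of its support. So there
are $S$ and $d$ such that $\CH^j(\tilde K)$ is nonzero on $\tilde S$,
$z\in T_{S,d}$, and $i-j\leq2d$. For such a pair $(S,d)$ we have
$$\dim T_{S,d}\leq\dim\tilde S-2d\leq-j-2d\leq-i.$$
The first inequality is strict if $S=S_0$, by~(\ref{one}), and the second
is strict otherwise, by~(\ref{two}). Only finitely many pairs $(S,d)$
occur, so $\CM$ satisfies~(\ref{supp}). The same argument applies to
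$\BD\CM=\pi_*p^*(\BD K)\sh r$.
\end{proof}

\section{Mirabolic affine Grassmannian}
\label{grass}

\subsection{Orbits and their IC sheaves}
\label{orbits}
Let $\bO=\sk[[t]]\subset\bF=\sk((t))$, and let $\bV=\bF^N$ have the basis
$e_1,\ldots,e_N$. We write $\GO\subset\GF$ for
$\GL_N(\bO)\subset\GL_N(\bF)$, and $\Gr$ for the space of lattices in $\bV$.
In this section $\alpha,\beta,\lambda,\mu,\nu$ are arbitrary nonincreasing
$N$-tuples of integers, and $\leq$ is the dominance order. We put
$$L_\nu=\bigoplus_i\bO t^{-\nu_i}e_i,\qquad
v_\lambda=\sum_it^{-\lambda_i}e_i.$$
We write $\pos(M,L)=\nu$ if the pair $(M,L)$ is $\GF$-conjugate to
$(L_0,L_\nu)$. The orbit $\Gr_\nu=\GO L_\nu$ has dimension
$d(\nu)=(N-1)|\nu|-2n(\nu)$, which is additive in $\nu$. Its closure is the
union of the $\Gr_\alpha$ with $\alpha\leq\nu$. We set
$IC_\nu=IC(\ol\Gr_\nu)$, and denote the class of this sheaf by $C_\nu$.

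The mirabolic orbits and their lengths are
$$\Omega_{(\lambda,\mu)}=\GO(L_{\lambda+\mu},v_\lambda)\subset\Gr\times\bV,
\qquad\ell(\lambda,\mu)=d(\lambda)+d(\mu)+|\lambda|.$$
The group $T_\bO$ of diagonal matrices in $\GO$ fixes every $L_\nu$, and
\begin{equation}
\label{torus}
T_\bO v_\lambda=\Big\{\sum_ic_it^{-\lambda_i}e_i:\ c_i\in\bO^\times\Big\}.
\end{equation}
This set is dense in $L_\lambda$ and stable under translation by
$tL_\lambda$. Hence for $a\gg0$ the orbit $\Omega_{(\lambda,\mu)}$ is the
full preimage in $\Gr\times t^{-a}L_0$ of a finite dimensional orbit
$$\Omega^a_{(\lambda,\mu)}\subset\Gr\times E_a,\qquad
E_a=t^{-a}L_0/t^aL_0.$$

By definition~\cite[2.6, 3.5]{FGT}, the sheaves on the mirabolic affine
Grassmannian are the pullbacks of sheaves on $\Gr\times E_a$, $a\gg0$. (So
it does not matter whether the vector $0$ is removed from $\bV$.) The sheaf
$IC_{(\lambda,\mu)}$ is the pullback of $IC(\ol\Omega{}^a_{(\lambda,\mu)})$,
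shifted and twisted so as to be $\Ql\sh{\ell(\lambda,\mu)}$ on the orbit.
For example, $IC_{(0,0)}$ is the constant sheaf on $\{L_0\}\times L_0$.

The class of $IC_{(\lambda,\mu)}$ is denoted $\utH_{(\lambda,\mu)}$. Let
$H_{(\lambda,\mu)}$ be $(-\bv)^{-\ell(\lambda,\mu)}$ times the characteristic
function of $\Omega_{(\lambda,\mu)}$. The polynomial
$\Pi_{(\lambda',\mu'),(\lambda,\mu)}$ is defined as the coefficient of
$H_{(\lambda',\mu')}$ in $\utH_{(\lambda,\mu)}$. In terms of traces,
\begin{equation}
\label{Pi}
\tr\big(IC_{(\lambda,\mu)},(L_{\lambda'+\mu'},v_{\lambda'})\big)=
\sqrt q^{\,-\ell(\lambda',\mu')}\,
\Pi_{(\lambda',\mu'),(\lambda,\mu)}(\sqrt q).
\end{equation}

\subsection{Left and right convolution}
\label{bimod}
A $\GO$-equivariant sheaf on the pairs $(L,v)$ is the same as a
$\GF$-equivariant sheaf on the triples $(L',L,v)$. The left convolution
modifies $L'$, the right convolution modifies $L$, and neither changes $v$.
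The sheaf $IC_{(0,0)}$ corresponds to the constant sheaf on
$\{L'=L\ni v\}$. So the two-sided convolution is described as follows.

Consider the ordinary convolution diagram
$$Y=\{(L,M):\ \pos(L_0,M)\leq\lambda,\ \pos(M,L)\leq\mu\}.$$
It is a projective variety, locally trivially fibred over
$\ol\Gr_\lambda\ni M$ with fibre $\ol\Gr_\mu$. Thus $Y$ is irreducible of
dimension $d(\lambda)+d(\mu)$, and the twisted product
$IC_\lambda\tbox IC_\mu$ is $IC(Y)$. To obtain
$IC_\lambda*IC_{(0,0)}*IC_\mu$, one pulls $IC(Y)\sh{|\lambda|}$ back to
\begin{equation}
\label{diagram}
\{(L,M,v):\ (L,M)\in Y,\ v\in M\}
\end{equation}
and takes the direct image under the map forgetting $M$.

\begin{Rem}
The normalization $\sh{|\lambda|}$ of the left action accounts for the
dimension of $M$ relative to $L_0$. It is what makes this action commute
with duality, as required in~\cite[3.6]{FGT}, where it is left implicit.
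It cannot be dropped: for $N=1$ the plain convolution of the functions
$C_1$ and $\utH_{(0,0)}$ is $-\bv\utH_{(1,0)}$.
\end{Rem}

\begin{thm}
\label{conv}
For all $\lambda,\mu$ there is an isomorphism of Weil sheaves
$$IC_\lambda*IC_{(0,0)}*IC_\mu\simeq IC_{(\lambda,\mu)}.$$
In particular, $C_\lambda\utH_{(0,0)}C_\mu=\utH_{(\lambda,\mu)}$.
\end{thm}

We find the support of the left hand side in~\ref{dense}, and prove the
theorem in~\ref{small}.

\subsection{The dense orbit}
\label{dense}
Fix $a$ so large that $t^{a-1}L_0\subset M\subset t^{-a}L_0$ for all
$M\in\ol\Gr_\lambda$. Put
$$X=\ol\Gr_{\lambda+\mu},\qquad E=E_a,\qquad r=|\lambda|+aN.$$
The map $(L,M)\mapsto(L,M/t^aL_0)$ is a closed embedding of $Y$ into
$X\times\Grass(r,E)$, so we are in the situation of~\ref{setup}. The
space~(\ref{diagram}) is the base change of $\pi:\tilde Y\to X\times E$
along $t^{-a}L_0\to E$. Hence $IC_\lambda*IC_{(0,0)}*IC_\mu$ is the pullback
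of $\pi_*p^*IC(Y)\sh{|\lambda|}$.

\begin{lem}
\label{image}
$\pi(\tilde Y)=\ol\Omega{}^a_{(\lambda,\mu)}$.
\end{lem}

\begin{proof}
As $\pi$ is proper and equivariant, it suffices to show that the
$\GO$-orbit of $(L_{\lambda+\mu},L_\lambda,v_\lambda)$ is dense in $\tilde Y$.

Let $B^+,B^-\subset\GO$ be the groups of upper and lower triangular
matrices. The set $B^-B^+$ consists of the matrices whose leading principal
minors are units, so it is open and dense in $\GO$. Since $\mu$ is
nonincreasing, $B^+$ fixes $L_\mu$. Hence $B^-L_\mu$ is dense in $\Gr_\mu$.

Let $\tau=\operatorname{diag}(t^{-\lambda_1},\ldots,t^{-\lambda_N})$. Since
$\lambda$ is nonincreasing, $\tau B^-\tau^{-1}\subset\GO$. This group fixes
$L_\lambda=\tau L_0$. Its orbit through $L_{\lambda+\mu}=\tau L_\mu$ is
$\tau B^-L_\mu$, which is dense in the fibre $\tau\ol\Gr_\mu$ of $Y$ over
$M=L_\lambda$. Therefore the $\GO$-orbit of $(L_{\lambda+\mu},L_\lambda)$ is
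dense in $Y$. Finally, $T_\bO$ fixes this point, and by~(\ref{torus}) the
$T_\bO$-orbit of $v_\lambda$ is dense in the fibre of $p$ over it.
\end{proof}

\subsection{Smallness of convolution}
\label{small}
We now prove Theorem~\ref{conv}. The variety $Y$ is the disjoint union of
the pieces
$$S=\{(L,M):\ \pos(L_0,M)=\alpha,\ \pos(M,L)=\beta\},\qquad
\alpha\leq\lambda,\ \beta\leq\mu,$$
and $\dim S=d(\alpha)+d(\beta)$. The selfdual sheaf
$IC(Y)=IC_\lambda\tbox IC_\mu$ satisfies condition a) of Lemma~\ref{key}.

To check b), consider a nonempty fibre of $S$ over $L\in\Gr_\nu$, so that
$|\nu|=|\alpha|+|\beta|$. Its dimension is at most
$$n(\nu)-n(\alpha)-n(\beta)=\tfrac12\big(d(\alpha)+d(\beta)-d(\nu)\big).$$
Indeed, if $\alpha,\beta$ are partitions, then $M\mapsto M/L_0$ identifies
the fibre with $A^\nu_{\alpha\beta}$, and this is~(\ref{hall}). In general
we replace $(L,M)$ by $(t^{-2c}L,t^{-c}M)$ with $c\gg0$, which changes
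neither the dimension nor the bound. It follows that the part of
$S\times_XS$ over $\Gr_\nu$ has dimension at most
$$d(\nu)+\big(d(\alpha)+d(\beta)-d(\nu)\big)=\dim S.$$
There are finitely many $\nu$, so b) holds.

By Lemmas~\ref{key} and~\ref{image},
$$\pi_*p^*IC(Y)\sh{|\lambda|}\simeq
IC(\ol\Omega{}^a_{(\lambda,\mu)})\sh{-aN},$$
and $\dim\Omega^a_{(\lambda,\mu)}=\dim\tilde Y=\ell(\lambda,\mu)+aN$. So the
right hand side is $\Ql\sh{\ell(\lambda,\mu)}$ on the orbit, and its
pullback is $IC_{(\lambda,\mu)}$. \qed

\begin{Rem}
One may prefer to define $\utH_{(\lambda,\mu)}$ by the Kazhdan--Lusztig
conditions, as in~\cite[3.6]{FGT}. The isomorphism just proved shows that
$C_\lambda\utH_{(0,0)}C_\mu$ satisfies them. This product is selfdual
because its factors are. Over every finite field it is the trace function
of $IC_{(\lambda,\mu)}$. This sheaf has weight $0$, and its stalks on a
boundary orbit $\Omega_{(\lambda',\mu')}$ lie in degrees less than
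$-\ell(\lambda',\mu')$. So the coefficient of $H_{(\lambda,\mu)}$ in the
product is $1$, and that of $H_{(\lambda',\mu')}$ lies in
$\bv^{-1}\BZ[\bv^{-1}]$.
\end{Rem}

\section{Frobenius traces of mirabolic character sheaves}
\label{frob}

\subsection{Two-sided induction}
\label{ind}
Let $D$ be a vector space of dimension $n=r+m$. This time we take
$X=\GL(D)$, $E=D$, and
$$\CY=\{(g,W)\in\GL(D)\times\Grass(r,D):\ gW=W\}.$$
The variety $\tilde\CY$ and the maps $p,\pi$ are defined as in~\ref{setup}.
We have $\CY=\GL(D)\times^PP$, where $P$ is a parabolic subgroup with the
Levi quotient $\GL_r\times\GL_m$. Over a standard affine chart of the
Grassmannian, $\CY$ is $\GL_r\times\GL_m\times{\mathbb A}^{2rm}$; the first
two coordinates are $g|_W$ and $g|_{D/W}$.

Let $\CG,\CG'$ be conjugation equivariant irreducible perverse sheaves on
$\GL_r,\GL_m$. The pullback of $\CG\boxtimes\CG'\sh{2rm}$ to
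$\GL(D)\times P$ descends to a sheaf $\CG\tbox\CG'$ on $\CY$, equal to
$\CG\boxtimes\CG'\boxtimes\Ql\sh{2rm}$ in each chart. Both maps involved are
smooth and surjective with connected fibres, so $\CG\tbox\CG'$ is
irreducible perverse. The two-sided induction of~\cite[5.3]{FGT} is
$$\CG*\Ql*\CG'=\pi_*p^*(\CG\tbox\CG')\sh r,$$
where we have chosen the Tate twist that preserves weights. By
Grothendieck's trace formula,
\begin{equation}
\label{lefschetz}
\tr(\CG*\Ql*\CG',(g,v))=\sqrt q^{\,-2rm-r}
\sum_W\tr(\CG,g|_W)\tr(\CG',g|_{D/W}).
\end{equation}
Here $W$ runs over the rational $g$-stable $r$-dimensional subspaces
containing~$v$.

\begin{prop}
\label{irr}
The map $\pi:\tilde\CY\to\pi(\tilde\CY)$ is bijective over a dense open
set. For any $\CG,\CG'$ as above, and in particular for irreducible
character sheaves, $\CG*\Ql*\CG'$ is an irreducible perverse sheaf.
\end{prop}

\begin{proof}
For a conjugation invariant subset $\Sigma\subset\GL_r\times\GL_m$ let
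$\CY_\Sigma\subset\CY$ be defined by $(g|_W,g|_{D/W})\in\Sigma$. We cut the
support of $\CG\boxtimes\CG'$ into finitely many invariant locally closed
sets $\Sigma$ along which this sheaf and its dual have stalk cohomology of
constant dimensions. The pieces $S=\CY_\Sigma$ of the support $Y$ of
$\CG\tbox\CG'$ then satisfy condition a) of Lemma~\ref{key}.

To check b), take conjugacy classes $C\subset\GL_r\times\GL_m$ and
$\BO\subset\GL(D)$. Let $(\alpha^c,\beta^c)$ and $\nu^c$ be their Jordan types
at an eigenvalue $c\in\ol\sk{}^\times$. Then
\begin{align*}
\dim\BO&=n^2-n-2\sum_cn(\nu^c),\\
\dim\CY_C=\dim C+2rm&=n^2-n-2\sum_c\big(n(\alpha^c)+n(\beta^c)\big).
\end{align*}
A $g$-stable subspace is the sum of its intersections with the generalized
eigenspaces of $g$. So the fibre of $\CY_C$ over $g\in\BO$ is
$\prod_cA^{\nu^c}_{\alpha^c\beta^c}$. By~(\ref{hall}) its dimension is at
most $\frac12(\dim\CY_C-\dim\BO)$.

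Let $S_f\subset S$ be the locus where $g$ has the characteristic polynomial
$f$. It is a finite union of sets $\CY_C$, so its fibre over $g\in\BO$ has
dimension at most $\frac12(\dim S_f-\dim\BO)$. Only finitely many classes
$\BO$ occur, whence $\dim S_f\times_XS_f\leq\dim S_f$. Thus each fibre of
$S\times_XS$ over the space of polynomials has dimension at most that of
the corresponding fibre of $S$. This gives b).

Lemma~\ref{key} now proves the second assertion. For constant $\CG,\CG'$ we
have $Y=\CY$, and it proves the first one as well.
\end{proof}

\subsection{Recollections}
From now on $\alpha,\beta,\lambda,\mu$ are partitions. Let
$K_{\lambda\alpha}$ be the Kostka--Foulkes polynomial, and
$\tilde K_{\lambda\alpha}=q^{n(\alpha)}K_{\lambda\alpha}(q^{-1})$. We need two
classical facts.

The first one is Springer theory for $\GL_r$, see~\cite{L1,BM}. The
projection to $\GL_r$ from the variety of pairs (a matrix, a complete flag
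stable under it) is small, and is a Galois $\gS_r$-covering over the regular
semisimple locus. The direct image of the IC sheaf is
$\bigoplus_{|\lambda|=r}\mathrm L_\lambda\otimes\CF_\lambda$. Here
$\mathrm L_\lambda$ is the irreducible $\gS_r$-module ($\mathrm L_{(r)}$ is
trivial), and $\CF_\lambda$ is an irreducible perverse sheaf with full
support. For $g$ unipotent of type $\alpha$,
\begin{equation}
\label{green}
\tr(\CF_\lambda,g)=\sqrt q^{\,-r^2}\tilde K_{\lambda\alpha}.
\end{equation}

The second one is the Lusztig--Kato formula~\cite{L2,K}. If $\lambda,\alpha$
are partitions of $r$ with at most $N$ parts, then
\begin{equation}
\label{kato}
\tr(IC_\lambda,L_\alpha)=\sqrt q^{\,-(N-1)r}\tilde K_{\lambda\alpha}.
\end{equation}

\subsection{The unipotent sheaves}
\label{unip}
Let $\tX$ consist of the triples $(g,F_\bullet,v)$, where $g\in\GL(D)$,
$F_\bullet$ is a $g$-stable complete flag, and $v\in F_r=F_{n-m}$. Let
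$\pi_{n,m}$ forget the flag. The unipotent mirabolic character sheaf
$\CF_{\lambda,\mu}$, for $|\lambda|=r$ and $|\mu|=m$, is defined as the
multiplicity of $\mathrm L_\lambda\otimes\mathrm L_\mu$ in
$(\pi_{n,m})_*IC(\tX)$, see~\cite[5.4]{FG} and~\cite[5.1]{FGT}. The group
$\gS_r\times\gS_m$ acts over a dense open subset of the image by reordering
the eigenvalues in $F_r$ and in $D/F_r$. Let us derive this decomposition
from Proposition~\ref{irr}.

We have $\pi_{n,m}=\pi\circ\sigma$, where
$\sigma(g,F_\bullet,v)=(g,F_r,v)\in\tilde\CY$. In the charts of~\ref{ind},
$\sigma$ is the product of the above small maps for $\GL_r$ and $\GL_m$ with
an identity map. So $\sigma$ is small, generically it is a Galois
$\gS_r\times\gS_m$-covering, and
$$\sigma_*IC(\tX)\simeq\bigoplus_{|\lambda|=r,\ |\mu|=m}
\mathrm L_\lambda\otimes\mathrm L_\mu\otimes
p^*(\CF_\lambda\tbox\CF_\mu)\sh r.$$
Apply $\pi_*$. By Proposition~\ref{irr}, the sheaves
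$\CF_\lambda*\Ql*\CF_\mu$ so obtained are irreducible, and $\pi$ is
generically bijective. Hence they have the full support $\pi(\tilde\CY)$,
and the action of $\gS_r\times\gS_m$ on the sum is the unique extension of
the generic action described above. Thus
\begin{equation}
\label{F}
\CF_{\lambda,\mu}\simeq\CF_\lambda*\Ql*\CF_\mu.
\end{equation}

The pairs $(u,v)$, with $u$ a nilpotent operator on $D$ and $v\in D$, are
labelled as follows over any field (\cite[Proposition~2.3]{AH},
\cite[Theorem~1]{T}). A pair has type $(\lambda',\mu')$ if
\begin{equation}
\label{type}
(D,u,v)\simeq(L_{\lambda'+\mu'}/L_0,\ t,\ v_{\lambda'}\bmod L_0).
\end{equation}
Here and below $N$ is any integer such that $\lambda,\mu,\lambda',\mu'$ have
at most $N$ parts. We put $b(\lambda,\mu)=2n(\lambda)+2n(\mu)+|\mu|$. For
$|\lambda|+|\mu|=n$ we have $\ell(\lambda,\mu)=nN-b(\lambda,\mu)$.

\begin{thm}
\label{trace}
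Let $(u,v)$ be a rational pair of type $(\lambda',\mu')$. With the Weil
structure given by~(\ref{F}),
$$\tr(\CF_{\lambda,\mu},(1+u,v))=
\sqrt q^{\,b(\lambda',\mu')-n^2-n}\,
\Pi_{(\lambda',\mu'),(\lambda,\mu)}(\sqrt q).$$
If the Weil structure is rescaled so that the trace on the pairs of type
$(\lambda,\mu)$ is $1$, as in~\cite[Theorem~2]{FGT}, then the trace at
$(1+u,v)$ is
$$\sqrt q^{\,b(\lambda',\mu')-b(\lambda,\mu)}\,
\Pi_{(\lambda',\mu'),(\lambda,\mu)}(\sqrt q).$$
\end{thm}

\begin{proof}
We compare both sides with the sum
\begin{equation}
\label{sum}
s=\sum_W\tilde K_{\lambda,\alpha(W)}\tilde K_{\mu,\beta(W)}.
\end{equation}
It is taken over the rational $u$-stable $r$-dimensional subspaces
$W\ni v$, and $\alpha(W),\beta(W)$ are the Jordan types of $u$ on $W$ and on
$D/W$. By~(\ref{F}), (\ref{lefschetz}) and~(\ref{green}),
$$\tr(\CF_{\lambda,\mu},(1+u,v))=\sqrt q^{\,-n^2-r}s.$$

Put $L=L_{\lambda'+\mu'}$. By Theorem~\ref{conv} and the trace formula, the
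trace of $IC_{(\lambda,\mu)}$ at $(L,v_{\lambda'})$ equals
$$\sqrt q^{\,-r}\sum_{M\ni v_{\lambda'}}
\tr(IC_\lambda,L_{\pos(L_0,M)})\tr(IC_\mu,L_{\pos(M,L)}).$$
As $\lambda,\mu$ are partitions, only the lattices $L_0\subset M\subset L$
with $\dim M/L_0=r$ contribute. By~(\ref{type}), the map $M\mapsto W=M/L_0$
identifies them with the subspaces in~(\ref{sum}), and
$\pos(L_0,M)=\alpha(W)$, $\pos(M,L)=\beta(W)$. So~(\ref{Pi})
and~(\ref{kato}) give
$$\sqrt q^{\,b(\lambda',\mu')-nN}\,\Pi_{(\lambda',\mu'),(\lambda,\mu)}(\sqrt q)
=\sqrt q^{\,-r-(N-1)n}s.$$
Eliminating $s$ we get the first formula. The second one follows, since
$\Pi_{(\lambda,\mu),(\lambda,\mu)}=1$.
\end{proof}

\subsection{Arbitrary orbits}
Formula~(\ref{lefschetz}) also contains the general answer
of~\cite[5.4]{FGT}. Let $G^{(\lambda,\mu)}_{\alpha\beta}(q)$ be the number of
submodules of type $\alpha$ and cotype $\beta$ that contain the marked
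vector of a pair of type $(\lambda,\mu)$. By the definition of the mirabolic
Hall bimodule~\cite[4.2]{FGT}, this is the coefficient of
${\mathfrak u}_{(\lambda,\mu)}$ in
${\mathfrak u}_\alpha{\mathfrak u}_{(0,0)}{\mathfrak u}_\beta$.

A rational triple $(D,g,v)$ is the direct sum of its primary components,
indexed by the monic irreducible polynomials $f$. The $f$-component is a
module over ${\mathbb F}_{q^{\deg f}}[[t]]$ with a marked vector, of some
type $(\lambda(f),\mu(f))$. A $g$-stable subspace $W$ splits accordingly,
and contains $v$ iff each component of $W$ contains the corresponding
component of $v$. Hence the number of $W$ in~(\ref{lefschetz}) for which
$g|_W$ and $g|_{D/W}$ have the types $(\alpha(f))_f$ and $(\beta(f))_f$ is
$$\prod_fG^{(\lambda(f),\mu(f))}_{\alpha(f)\beta(f)}(q^{\deg f}).$$
When $\CG,\CG'$ are irreducible Weil character sheaves, this expresses the
trace of the irreducible sheaf $\CG*\Ql*\CG'$ on every orbit through the
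structure constants of the mirabolic Hall bimodule and the traces of
$\CG,\CG'$. By Lusztig's theorem the latter are, up to scalars, irreducible
characters of $\GL_r(\Fq)$ and $\GL_m(\Fq)$.

\end{document}
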